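# A short proof of the epiperimetric inequalities in the obstacle problem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Carducci [Car23] on the obstacle problem for $(-\Delta)^s$. The epiperimetric inequality for the Weiss energy $W_{1+s}$ and the logarithmic one for $W_{2m}$ both follow from a single algebraic identity. The first is obtained with the same constant, and the second with fewer hypotheses and a better exponent. We then derive the regularity of the free boundary at frequency $1+s$, and its structure at frequency $2m$, from one differential inequality.

## 1. Introduction

### 1.1. Obstacle problem for the fractional Laplacian

Fix $n\ge1$, $s\in(0,1)$ and a rapidly decaying obstacle $\varphi\in C^{k,\gamma}(\mathbb R^n)$, with $k\ge2$ and $\gamma\in(0,1)$. Let $u$ be the solution, vanishing at infinity, of
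$$\min\{(-\Delta)^su,\;u-\varphi\}=0\quad\text{in }\mathbb R^n.$$
Its contact set is $\Lambda(u)=\{u=\varphi\}$ and its free boundary is $\Gamma(u)=\partial\Lambda(u)$.

### 1.2. The extension operator $L_a$

Write $X=(x,y)\in\mathbb R^n\times\mathbb R$, $a=1-2s$ and $L_a=\Delta_x+\partial_y^2+\frac ay\partial_y$. All functions of $X$ are even in $y$. The spaces $L^2(\cdot,a)$ and $H^1(\cdot,a)$ carry the weight $|y|^a$, and a prime on a set denotes its intersection with $\{y=0\}$. We put $\mathbb S=\partial B_1$ and reserve $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2(\mathbb S,a)$.

Extend $u$ by convolution with the Poisson kernel $C_{n,s}|y|^{2s}(|x|^2+y^2)^{-(n+2s)/2}$. The extension, still called $u$, belongs to $H^1_{loc}(\mathbb R^{n+1},a)$. It locally minimizes $\int|\nabla u|^2|y|^a$ under the constraint $u(\cdot,0)\ge\varphi$; see [CS07, CSS08].

The Weiss energy and the class of competitors are
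$$W_\lambda(w)=\int_{B_1}|\nabla w|^2|y|^a\,dX-\lambda\|w\|^2,$$
$$\mathcal K_c=\{w\in H^1(B_1,a):\ w\ge0\text{ on }B_1',\ w=c\text{ on }\mathbb S\}.$$

### 1.3. Reduction to zero obstacle

Matching powers of $y$ shows that a polynomial $q(x)$ has exactly one even $L_a$-harmonic polynomial extension,
$$\widetilde q(x,y)=\sum_{i\ge0}\frac{(-y^2)^i\,\Delta^iq(x)}{\prod_{l=1}^i2l(2l-1+a)}.\tag{1.1}$$
For $x_0\in\Gamma(u)$, let $q$ be the Taylor polynomial of degree $k$ of $\varphi(x_0+\cdot)$ at $0$, and set
$$v(x,y)=u(x_0+x,y)-\widetilde q(x,y)-\big(\varphi(x_0+x)-q(x)\big).$$
Then $v(x,0)=(u-\varphi)(x_0+x)\ge0$. The minimality of $u$ gives, with $F=\Delta_x(\varphi(x_0+\cdot)-q)$,
$$\int\nabla v\cdot\nabla\psi\,|y|^a\ge\int F\psi\,|y|^a,\qquad |F|\le C|x|^{k+\gamma-2},\tag{1.2}$$
for every $\psi\in H^1_0(B_r,a)$ such that $v+\psi\ge0$ on $B_r'$.

We sort free boundary points by their order of vanishing. For $\lambda\le k$, put
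$$\nu(x_0)=\liminf_{r\to0}\frac{\log\|v(r\,\cdot)\|}{\log r},\qquad\Gamma_\lambda(u)=\{\nu=\lambda\},\qquad\Gamma_{\ge\lambda}(u)=\{\nu\ge\lambda\}.$$

These sets $\Gamma_\lambda(u)$ are the same as in [Car23]. There they are defined by $\Phi(0^+)=n+a+2\lambda$, where, for some $\vartheta\in(0,\gamma)$,
$$\Phi(r)=(r+Cr^{1+\vartheta})\frac d{dr}\log\max\big\{r^{n+a}\|v(r\,\cdot)\|^2,\ r^{n+a+2(k+\gamma-\vartheta)}\big\}.$$
The limit $\Phi(0^+)$ exists by [GR19, Proposition 6.1], and integrating in $r$ gives $\Phi(0^+)=n+a+2\min\{\nu(x_0),k+\gamma-\vartheta\}$. We make no other use of $\Phi$.

### 1.4. State of the art

Silvestre [Sil07] proved that $u\in C^{1,\alpha}$ for all $\alpha<s$. For $C^{2,1}$ obstacles, Caffarelli, Salsa and Silvestre [CSS08] obtained the optimal regularity and the $C^{1,\alpha}$ regularity of $\Gamma_{1+s}(u)$. The sets $\Gamma_{2m}(u)$ were covered by $C^1$ manifolds in [GP09] for $s=\frac12$ and in [GR19] for every $s$.

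Epiperimetric inequalities entered obstacle problems with Weiss [Wei99]. At frequency $1+s$ they were proved by compactness in [FS16, GPS16, GPPS17, Ger17]. For $s=\frac12$, Colombo, Spolaor and Velichkov [CSV20a] built explicit competitors and discovered the logarithmic inequality at frequency $2m$. They gave a second proof, by a gradient flow, in [CSV20b]. Savin and Yu [SY23, Remark 4.1] sketch a third one, with an improved exponent. Carducci [Car23] extended the direct method to all $s$ and to $C^{k,\gamma}$ obstacles.

### 1.5. Main results

The following statements contain Theorems 1.1, 1.2 and 1.5 of [Car23]. Throughout, $m\ge1$ is an integer.

**Theorem 1.1 (Epiperimetric inequality for $W_{1+s}$).** *If $c\in H^1(\mathbb S,a)$ and $z=r^{1+s}c(\theta)\in\mathcal K_c$, then some $\zeta\in\mathcal K_c$ satisfies*
$$W_{1+s}(\zeta)\le(1-\kappa)W_{1+s}(z),\qquad\kappa=\frac{1+a}{2n+a+5}.$$

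**Theorem 1.2 (Logarithmic epiperimetric inequality for $W_{2m}$).** *There is $\varepsilon=\varepsilon(n,m,a)>0$ with the following property. If $c\in H^1(\mathbb S,a)$, $z=r^{2m}c(\theta)\in\mathcal K_c$ and $\|c\|^2\le\Theta$ for some $\Theta>0$, then some $\zeta\in\mathcal K_c$ satisfies*
$$W_{2m}(\zeta)\le W_{2m}(z)\Big(1-\varepsilon\min\big\{1,|W_{2m}(z)|/\Theta\big\}^\beta\Big),\qquad\beta=\frac{n-1}{n+3}.$$

The version in [Car23] also assumes $|W_{2m}(z)|\le\Theta$ and has the exponent $\frac{n-1}{n+1}\ge\beta$. It follows from Theorem 1.2 when $W_{2m}(z)>0$, and from the choice $\zeta=z$ otherwise. We do not claim that $\beta$ is optimal.

**Theorem 1.3 (Free boundary).** *Let $u$ and $\varphi$ be as in §1.1.*

1. *For some $\alpha>0$, the set $\Gamma_{1+s}(u)$ is locally a $C^{1,\alpha}$ graph of dimension $n-1$.*
2. *Let $2m\le k$. At each $x_0\in\Gamma_{2m}(u)$, the rescalings $r^{-2m}v(r\,\cdot)$ converge to a nonzero polynomial $p_{x_0}$. For $0\le j\le n-1$, the stratum*
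$$\Gamma^j_{2m}(u)=\big\{x_0\in\Gamma_{2m}(u):\ \dim\{\xi\in\mathbb R^n:\xi\cdot\nabla_xp_{x_0}(\cdot,0)\equiv0\}=j\big\}$$
*is locally contained in a $j$-dimensional $C^{1,\log}$ manifold. Hence countably many $C^{1,\log}$ manifolds cover $\Gamma_{2m}(u)$. If $\varphi\in C^\infty$, the same holds for $\bigcup_m\Gamma_{2m}(u)$, and for $\bigcup_m\Gamma^j_{2m}(u)$ with manifolds of dimension $j$.*

For $n\ge2$, the modulus of continuity in (2) is $|\log r|^{-2/(n-1)}$.

The splittings of $c$ that we use are those of [CSV20a, Car23]. The proofs are shorter for three reasons.

- One identity (Lemma 2.1), valid for any splitting $c=f+g$, reduces both inequalities to checking two signs. No mixed term has to be evaluated.
- In Theorem 1.2, the new homogeneity is read off from the Rayleigh quotient of $g$. This removes the tuning of parameters and the a priori bound on the energy.
- In Theorem 1.3, one differential inequality gives boundedness, convergence and non-degeneracy of the rescalings. We need no frequency gap, no negative-energy inequalities, no $C^{1,\alpha}$ estimates for rescalings, no dyadic summation and no cone condition.

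The case $f=0$ of Lemma 2.1 is in [CSV20a, Lemma 2.3], and related energy computations appear in [SV20, CV24]. The length estimate in §6.3 is the classical argument of Łojasiewicz and Simon [Sim83]. The use of Whitney's theorem follows [GP09].

### 1.6. Structure of the paper

Section 2 contains the identity and some explicit solutions. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 identifies the blow-ups, and Section 6 proves Theorem 1.3.

## 2. Preliminaries

We use the standard trace and Poincaré inequalities [Nek93], [CSS08, Lemma 2.10]:
$$\|w\|_{L^2(B_1')}\le C\|w\|_{H^1(B_1,a)}\le C\big(\|\nabla w\|_{L^2(B_1,a)}+\|w\|\big),\qquad\|f\|_{L^2(\mathbb S')}\le C\|f\|_{H^1(\mathbb S,a)}.\tag{2.1}$$

### 2.1. The Weiss energy of homogeneous functions

Set
$$d=n-2s>-1,\qquad\mu(\lambda)=\lambda(\lambda+d),\qquad Q_\lambda(f,g)=\langle\nabla_\theta f,\nabla_\theta g\rangle-\mu(\lambda)\langle f,g\rangle,$$
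and $Q_\lambda(f)=Q_\lambda(f,f)$. We also write $W_\lambda(\cdot,\cdot)$ for the bilinear form of $W_\lambda$.

In polar coordinates the weighted volume element has radial factor $r^{d+1}$. So, for $\alpha,\sigma>-d/2$,
$$W_\lambda(r^\alpha f,r^\sigma g)=\frac{\langle\nabla_\theta f,\nabla_\theta g\rangle+\alpha\sigma\langle f,g\rangle}{d+\alpha+\sigma}-\lambda\langle f,g\rangle=\frac{Q_\lambda(f,g)+(\alpha-\lambda)(\sigma-\lambda)\langle f,g\rangle}{d+\alpha+\sigma}.\tag{2.2}$$

**Lemma 2.1.** *Let $\alpha\ge\lambda\ge1$ and $c=f+g$, with $f,g\in H^1(\mathbb S,a)$. Put*
$$z=r^\lambda c,\qquad\zeta=r^\lambda f+r^\alpha g,\qquad\kappa=\frac{\alpha-\lambda}{d+\alpha+\lambda}.$$
*Then*
$$W_\lambda(\zeta)=(1-\kappa)W_\lambda(z)+\kappa\left(\frac{Q_\lambda(f)}{d+2\lambda}-\frac{Q_\alpha(g)}{d+2\alpha}\right).\tag{2.3}$$
*In particular, if $c,f\ge0$ on $\mathbb S'$ and $Q_\lambda(f)\le0\le Q_\alpha(g)$, then $\zeta\in\mathcal K_c$ and $W_\lambda(\zeta)\le(1-\kappa)W_\lambda(z)$.*

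*Proof.* By (2.2),
$$W_\lambda(\zeta)=\frac{Q_\lambda(f)}{d+2\lambda}+\frac{2Q_\lambda(f,g)}{d+\alpha+\lambda}+\frac{Q_\lambda(g)+(\alpha-\lambda)^2\|g\|^2}{d+2\alpha},\qquad(1-\kappa)W_\lambda(z)=\frac{Q_\lambda(f+g)}{d+\alpha+\lambda}.$$
On subtracting, the mixed terms cancel. What remains is (2.3), because
$$\frac1{d+\alpha+\lambda}=\frac{1-\kappa}{d+2\lambda}=\frac{1+\kappa}{d+2\alpha},\qquad(\alpha-\lambda)^2=\kappa\big(\mu(\alpha)-\mu(\lambda)\big).$$
For admissibility, write $\zeta=r^\alpha c+(r^\lambda-r^\alpha)f$. ∎

### 2.2. Eigenfunctions on the sphere

Let $\mathcal P_j$ be the space of even $L_a$-harmonic polynomials that are homogeneous of degree $j$. Thus $\mathcal P_0$ consists of the constants, and $\mathcal P_1$ of the linear functions of $x$. Every $f\in H^1(\mathbb S,a)$ has an orthogonal expansion $f=\sum_jf_j$ with $f_j\in\mathcal P_j$ (see the Appendix), and
$$Q_\lambda(f,g)=\sum_j\big(\mu(j)-\mu(\lambda)\big)\langle f_j,g_j\rangle.\tag{2.4}$$
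The sequence $\mu(j)$ is strictly increasing, and $\mu$ is strictly increasing on $[1,\infty)$.

We denote by $h_{2m}\in\mathcal P_{2m}$ the extension (1.1) of $|x|^{2m}$. It equals $1$ on $\mathbb S'$.

### 2.3. Properties of $h_e^s$

For a unit vector $e\in\mathbb R^n$, put $\tau=x\cdot e$, $\rho=(\tau^2+y^2)^{1/2}$ and
$$h^s_e=(\tau/s-\rho)(\rho+\tau)^s,\qquad u_0=|y|^{2s}.$$
Using $(\rho+\tau)(\rho-\tau)=y^2$, one finds for $y>0$ that
$$\partial_\tau h_e^s=\frac{1-s^2}s(\rho+\tau)^s,\qquad y^a\partial_yh_e^s=-(1+s)(\rho-\tau)^{1-s},\qquad y^a\partial_yu_0=2s.\tag{2.5}$$
One more differentiation gives $L_ah_e^s=L_au_0=0$ for $y\ne0$. On $\{y=0\}$ we have $h_e^s=2^s(\frac1s-1)\tau_+^{1+s}$ and $u_0=0$.

Green's formula on the two half-balls now gives, for all $w\in H^1(B_1,a)$,
$$W_{1+s}(h_e^s,w)=2^{2-s}(1+s)\int_{B_1'}(x\cdot e)_-^{1-s}\,w\,dx,\qquad W_{2s}(u_0,w)=-4s\int_{B_1'}w\,dx.\tag{2.6}$$
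Likewise, $W_j(p,w)=0$ for $p\in\mathcal P_j$. By (2.2) and (2.6),
$$Q_{1+s}(h_e^s)=Q_{1+s}(h_e^s,u_0)=Q_{2s}(u_0)=0.\tag{2.7}$$

## 3. Epiperimetric inequality for $W_{1+s}$

### 3.1. Decomposition of $c$

Let $c\in H^1(\mathbb S,a)$. The function $h_e^s$ depends only on $(\tau,y)$ and increases with $\tau$, by (2.5). So its component in $\mathcal P_1$ is a positive multiple of $x\cdot e$. The function $u_0$ is orthogonal to $\mathcal P_1$ but not to $\mathcal P_0$. We can therefore choose first $e$ and $A\ge0$, and then $c_0\in\mathbb R$, so that
$$c=f+g,\qquad f=Ah_e^s+c_0u_0,\qquad g\perp\mathcal P_0\oplus\mathcal P_1.$$
Then $f\ge0$ on $\mathbb S'$. By (2.7) and (2.4),
$$Q_{1+s}(f)=c_0^2\,Q_{1+s}(u_0)=-(1-s)(n+1+s)\,c_0^2\|u_0\|^2\le0\le Q_2(g).\tag{3.1}$$

### 3.2. Proof of Theorem 1.1

By (3.1), Lemma 2.1 applies with $\lambda=1+s$ and $\alpha=2$. It gives the constant
$$\kappa=\frac{1-s}{n+3-s}=\frac{1+a}{2n+a+5}.\qquad∎$$

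## 4. Logarithmic epiperimetric inequality for $W_{2m}$

Dividing $c$ by $\sqrt\Theta$, we may assume $\Theta=1$. We may also assume $W_{2m}(z)>0$, since otherwise $\zeta=z$ works. In this section $C$ depends only on $n,m,a$.

### 4.1. Decomposition of $c$

Write $c=P+\phi$, where $P$ collects the modes of degree at most $2m$. Let $M=\max_{\mathbb S'}P_-$ and set
$$f=P+Mh_{2m},\qquad g=\phi-Mh_{2m},\qquad q=Q_{2m}(\phi).$$
Then $c=f+g$ and $f\ge0$ on $\mathbb S'$. By (2.2) and (2.4),
$$Q_{2m}(f)\le0,\qquad Q_{2m}(g)=q\ge Q_{2m}(c)\ge W_{2m}(z),\qquad\|\phi\|^2_{H^1(\mathbb S,a)}\le Cq.\tag{4.1}$$

**Lemma 4.1.** *We have $\|g\|^2\le Cq^{1-\beta}$.*

*Proof.* Since $\|\phi\|^2\le\min\{1,Cq\}\le Cq^{1-\beta}$, it suffices to bound $M^2$ when $M>0$.

The polynomial $P$ lies in the unit ball of a fixed finite-dimensional space. Hence $M\le C$, and $P$ is bounded in $C^2$. Let $\theta_0$ be a minimum point of $P$ on $\mathbb S'$. The tangential gradient vanishes there, so $P\le-M+C|\theta-\theta_0|^2$ on $\mathbb S'$.

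It follows that $\phi=c-P\ge M/2$ on a cap of $\mathbb S'$ of measure at least $M^{(n-1)/2}/C$. (For $n=1$ the cap is the point $\theta_0$.) By (2.1) and (4.1),
$$M^{(n+3)/2}\le C\int_{\mathbb S'}\phi^2\le Cq.$$
Thus $M^2\le Cq^{4/(n+3)}=Cq^{1-\beta}$. ∎

### 4.2. Proof of Theorem 1.2

Define $\alpha>2m$ by the condition $Q_\alpha(g)=0$. By Lemma 4.1 and (4.1),
$$\mu(\alpha)-\mu(2m)=\frac q{\|g\|^2}\ge\frac{W_{2m}(z)^\beta}C.$$
Lemma 2.1 provides $\zeta\in\mathcal K_c$ with $W_{2m}(\zeta)\le(1-\kappa)W_{2m}(z)$, where
$$\kappa=\frac{\alpha-2m}{d+\alpha+2m}=\frac{\mu(\alpha)-\mu(2m)}{(d+\alpha+2m)^2}.$$
If $\alpha\ge2m+1$, the first expression is at least $1/C$. If $\alpha<2m+1$, the second is at least $W_{2m}(z)^\beta/C$. ∎

## 5. Characterization of blow-ups

**Proposition 5.1.** *Let $\lambda=1+s$ or $\lambda=2m$. Suppose that $p\in H^1(\mathbb S,a)$ satisfies $Q_\lambda(p)\le0$, and that $Q_\lambda(p,\psi)\ge0$ whenever $\psi\ge0$ on $\mathbb S'$. Then $p=Ah_e^s$ with $A\ge0$ in the first case, and $p\in\mathcal P_{2m}$ in the second.*

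*Proof.* For $\lambda=1+s$, split $p=f+g$ as in §3.1. Then
$$\big(\mu(2)-\mu(\lambda)\big)\|g\|^2\le Q_\lambda(g)=Q_\lambda(p)-2Q_\lambda(p,f)+Q_\lambda(f)\le Q_\lambda(f).$$
By (3.1), this forces $g=0$ and $c_0=0$.

For $\lambda=2m$, take $\psi\in\mathcal P_j$ and test with $Mh_{2m}\pm\psi$ for large $M$. Since $Q_{2m}(p,h_{2m})=0$, we get $Q_{2m}(p,\psi)=0$. By (2.4), $p_j=0$ for all $j\ne2m$. ∎

## 6. Regularity of $\Gamma_{1+s}(u)$ and structure of $\Gamma_{2m}(u)$

In this section, constants are uniform for $x_0$ in bounded subsets of $\Gamma(u)$.

### 6.1. The lowest order of vanishing

We use two facts from [Sil07]. First, $u\in C^{1,\alpha}(\mathbb R^n)$ for all $\alpha<s$. Second, $(-\Delta)^s$ maps $C^{1,\alpha}$ into $C^{0,1+\alpha-2s}$ when $0<1+\alpha-2s<1$.

**Lemma 6.1.** *We have $\Gamma(u)=\Gamma_{\ge1+s}(u)$.*

*Proof.* Take $\max\{0,2s-1\}<\alpha<s$. The functions $u-\varphi$, $\nabla(u-\varphi)$ and $(-\Delta)^su$ vanish at $x_0$. For the last one, this is because $x_0$ is a limit of points of $\{u>\varphi\}$.

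By the Poisson formula, $u(x,y)-u(x,0)$ is a constant multiple of
$$|y|^{2s}\int_{\mathbb R^n}\frac{u(x+\xi)+u(x-\xi)-2u(x)}{(|\xi|^2+y^2)^{(n+2s)/2}}\,d\xi.$$
The numerator is $O(|\xi|^{1+\alpha})$, and $2s<1+\alpha<2+2s$. By scaling, deleting $y^2$ from the denominator changes this expression by $O(|y|^{1+\alpha})$. Hence
$$u(x,y)-u(x,0)=-C|y|^{2s}(-\Delta)^su(x)+O(|y|^{1+\alpha}).$$
Since $\widetilde q-q=O(y^2)$, we obtain, for $|X|\le1$,
$$|v(X)|\le C\big(|x|^{1+\alpha}+|y|^{2s}|x|^{1+\alpha-2s}+|y|^{1+\alpha}\big)\le C|X|^{1+\alpha}.$$
Now let $\alpha\uparrow s$. ∎

### 6.2. Decay of the Weiss energy

For $1\le\lambda\le k$ and $r\le1$, put
$$v_r=r^{-\lambda}v(r\,\cdot),\qquad t=\log r,\qquad c(t)=v_r|_{\mathbb S},\qquad E(t)=W_\lambda(v_r).$$
Let $z$ be the $\lambda$-homogeneous extension of $c(t)$, and let a dot denote $d/dt$. The functions $c$ (with values in $L^2(\mathbb S,a)$) and $E$ are locally absolutely continuous. For almost every $t$ we have $c(t)\in H^1(\mathbb S,a)$ and $z\in\mathcal K_{c(t)}$.

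The radial derivative of $v_r$ on $\mathbb S$ is $\dot c+\lambda c$. Differentiating $E=r^{-d-2\lambda}\int_{B_r}|\nabla v|^2|y|^a-\lambda\|c\|^2$ therefore gives Weiss's formula:
$$\begin{aligned}\dot E&=-(d+2\lambda)\big(E+\lambda\|c\|^2\big)+\|\nabla_\theta c\|^2+\|\dot c+\lambda c\|^2-2\lambda\langle c,\dot c\rangle\\&=(d+2\lambda)\big(W_\lambda(z)-E\big)+\|\dot c\|^2.\end{aligned}\tag{6.1}$$

The function $v_r$ satisfies (1.2) with a right-hand side bounded by $Cr^\gamma$. For $\zeta\in\mathcal K_{c(t)}$ and $D=\|\nabla(\zeta-v_r)\|_{L^2(B_1,a)}$, this and (2.1) yield
$$W_\lambda(\zeta)-E=D^2+2\int_{B_1}\nabla v_r\cdot\nabla(\zeta-v_r)|y|^a\ge D^2-Cr^\gamma D\ge-C_0r^{2\gamma},\tag{6.2}$$
with $C_0>0$ independent of $\lambda$.

Put $K=(d+2k)C_0/\gamma$. By (6.1), and (6.2) with $\zeta=z$, the function $E+\frac K2r^{2\gamma}$ is nondecreasing. If $\lambda<\nu(x_0)$, then $E\ge-\lambda\|c\|^2\to0$ as $r\to0$, so
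$$E+\tfrac K2r^{2\gamma}\ge0.\tag{6.3}$$
By continuity in $\lambda$, (6.3) also holds when $\lambda=\nu(x_0)$.

From now on we are in one of two cases:

- $\lambda=1+s$, and we put $\beta=0$;
- $\lambda=2m\le k$, and we put $\beta=\frac{n-1}{n+3}$.

For $x_0\in\Gamma_{\ge\lambda}(u)$, define the positive functions
$$\mathcal E=E+Kr^{2\gamma},\qquad S=\|c\|+\mathcal E^{1/2}.$$

**Proposition 6.2.** *There is $\varepsilon=\varepsilon(n,s,\lambda,\gamma)>0$ such that, for almost every $t<0$,*
$$\dot{\mathcal E}\ge\varepsilon\,\mathcal E^{1+\beta}S^{-2\beta}+\|\dot c\|^2.\tag{6.4}$$

*Proof.* Fix $t$. The function $\Psi(w)=w_+\min\{1,w_+/S^2\}^\beta$ is nondecreasing and $2$-Lipschitz on $\mathbb R$.

Theorem 1.1, or Theorem 1.2 with $\Theta=S^2$, gives $\zeta\in\mathcal K_{c(t)}$ such that $W_\lambda(\zeta)\le W_\lambda(z)-\varepsilon\Psi(W_\lambda(z))$. (Take $\zeta=z$ if $W_\lambda(z)\le0$.) We may assume $\varepsilon\le\gamma/4$. By (6.1), (6.2) and $d+2\lambda\ge1$,
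$$\dot{\mathcal E}\ge\varepsilon\Psi(W_\lambda(z))+\gamma Kr^{2\gamma}+\|\dot c\|^2.$$
By (6.2) again, $W_\lambda(z)\ge\mathcal E-2Kr^{2\gamma}$, and so $\Psi(W_\lambda(z))\ge\Psi(\mathcal E)-4Kr^{2\gamma}$. Finally, $\Psi(\mathcal E)=\mathcal E^{1+\beta}S^{-2\beta}$ because $\mathcal E\le S^2$. ∎

### 6.3. Decay and non-degeneracy of the rescalings

Let $\omega(r)=r^{\varepsilon/2}$ if $\beta=0$, and $\omega(r)=(1+|\log r|)^{-\frac{1-\beta}{2\beta}}$ if $\beta>0$.

**Proposition 6.3.** *For each $x_0\in\Gamma_{\ge\lambda}(u)$ there is $p=p_{x_0}$, of the form given in Proposition 5.1, such that*
$$\|v_r-p\|_{H^1(B_1,a)}\le C\omega(r)\qquad\text{for }0<r\le1.\tag{6.5}$$
*Moreover, $p\ne0$ if and only if $x_0\in\Gamma_\lambda(u)$.*

*Proof.* **Step 1: convergence.** Put $Y=\mathcal E^{(1-\beta)/2}$. By (6.4),
$$\dot{\mathcal E}\ge2\sqrt\varepsilon\,\mathcal E^{(1+\beta)/2}S^{-\beta}\|\dot c\|,\qquad\text{hence}\qquad\|\dot c\|\le CS^\beta\dot Y.$$
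Since $\mathcal E\le S^2$, we also have $\frac d{dt}\mathcal E^{1/2}\le CS^\beta\dot Y$. Thus $|\frac d{dt}S^{1-\beta}|\le C\dot Y$, which gives
$$|S(t)^{1-\beta}-S(t_1)^{1-\beta}|\le CY(t)\qquad\text{for }t_1<t\le0.\tag{6.6}$$
Taking $t=0$ shows that $S\le CS(0)\le C$.

Now (6.4) gives $\dot{\mathcal E}\ge\varepsilon\mathcal E$ if $\beta=0$, and $\frac d{dt}\mathcal E^{-\beta}\le-1/C$ if $\beta>0$. In both cases $Y\le C\omega(r)$. Since $\|\dot c\|\le C\dot Y$, the traces $c(t)$ converge in $L^2(\mathbb S,a)$ to some $p$ as $t\to-\infty$, and
$$\|c(t)-p\|^2+\mathcal E(t)\le C\omega(r)^2.\tag{6.7}$$

**Step 2: non-degeneracy.** If $p\ne0$, then clearly $\nu(x_0)=\lambda$. If $p=0$, then $S(t_1)\to0$ as $t_1\to-\infty$, and (6.6) gives $S^2\le C\mathcal E$. Then (6.4) improves to $\dot{\mathcal E}\ge\mathcal E/C$. It follows that $\|c\|\le S\le Cr^{1/C}$, so $\nu(x_0)>\lambda$.

**Step 3: the limit.** Extend $p$ with homogeneity $\lambda$. By (6.7), $v_r\to p$ in $L^2(B_1,a)$. The convergence is also weak in $H^1(B_1,a)$, since $\int_{B_1}|\nabla v_r|^2|y|^a=E+\lambda\|c\|^2$ is bounded. Hence $W_\lambda(p)\le\lim E=0$, that is, $Q_\lambda(p)\le0$.

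If $\psi\in H^1(\mathbb S,a)$ and $\psi\ge0$ on $\mathbb S'$, test the rescaled inequality (1.2) with $(|X|^\lambda-|X|^{\lambda+1})\psi$ and let $r\to0$. By (2.2), this gives $Q_\lambda(p,\psi)\ge0$. So Proposition 5.1 applies.

By §2.3, we now have $W_\lambda(p)=0$ and $W_\lambda(p,v_r)\ge0$. Therefore
$$\int_{B_1}|\nabla(v_r-p)|^2|y|^a=W_\lambda(v_r-p)+\lambda\|c-p\|^2\le E+\lambda\|c-p\|^2,$$
and (6.5) follows from (6.7) and (2.1). ∎

### 6.4. Regularity of blow-ups

To each $x\in\Gamma_{\ge\lambda}(u)$ we attach a vector $b_x\in\mathbb R^n$.

- If $\lambda=1+s$, it is defined by $p_x(\xi,0)=(b_x\cdot\xi)_+^{1+s}$.
- If $\lambda=2m$, we fix a multi-index $\sigma$ with $|\sigma|=2m-1$ and define $b_x=b_x^\sigma$ by $\partial_\xi^\sigma p_x(\xi,0)=b_x\cdot\xi$.

We recall the Whitney–Glaeser theorem [Whi34, Gla58] for jets with zero values. Let $\omega$ be a modulus of continuity that is concave near $0$, and let $Z\subset\mathbb R^n$ have small diameter. Suppose that $b:Z\to\mathbb R^n$ satisfies, for all distinct $x_1,x_2\in Z$,
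$$|b_{x_1}-b_{x_2}|+|b_{x_2}\cdot\eta|\le C\omega(r),\qquad r=|x_1-x_2|,\quad\eta=\frac{x_1-x_2}r.\tag{6.8}$$
Then some $G\in C^{1,\omega}(\mathbb R^n)$ satisfies $G=0$ and $\nabla G=b$ on $Z$.

**Proposition 6.4.** *The map $x\mapsto b_x$ is continuous on $\Gamma_{\ge\lambda}(u)$. It satisfies (6.8) near each $x_0\in\Gamma_\lambda(u)$.*

*Proof.* By (6.5) and (2.1),
$$\big\|r^{-\lambda}(u-\varphi)(x+r\,\cdot)-p_x\big\|_{L^2(B_1')}\le C\omega(r).\tag{6.9}$$
So $x\mapsto p_x\in L^2(B_1')$ is a locally uniform limit of continuous maps, and is therefore continuous. Hence $b_x$ is continuous. For $\lambda=1+s$, we use here that the map $b\mapsto(b\cdot\xi)_+^{1+s}$ is continuous, injective and proper.

Apply (6.9) at $x_1$ and at $x_2$ with radius $5r$. Since $x_1+r\xi=x_2+r(\xi+\eta)$, we get
$$\|p_{x_1}-p_{x_2}(\cdot+\eta)\|_{L^2(B_4')}\le C\omega(r).\tag{6.10}$$

If $\lambda=2m$, the function in (6.10) is a polynomial of degree at most $2m$, so its coefficients are $O(\omega(r))$. Its derivative $\partial^\sigma$ is $(b_{x_1}-b_{x_2})\cdot\xi-b_{x_2}\cdot\eta$, and (6.8) follows.

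If $\lambda=1+s$, then $b_{x_0}\ne0$; put $e=b_{x_0}/|b_{x_0}|$. For $x_1,x_2$ close to $x_0$ and $\xi\in B_1'(3e)$, both $b_{x_1}\cdot\xi$ and $b_{x_2}\cdot(\xi+\eta)$ are at least $|b_{x_0}|/2$. So their difference is bounded by a constant times the difference of their $(1+s)$-th powers. By (6.10), this affine function is $O(\omega(r))$ in $L^2(B_1'(3e))$. Its coefficients obey the same bound, which is (6.8). ∎

### 6.5. Proof of Theorem 1.3

**Step 1: frequency $1+s$.** Let $x_0\in\Gamma_{1+s}(u)$ and $e=b_{x_0}/|b_{x_0}|$. By Lemma 6.1, $b$ is defined on all of $\Gamma(u)$. By continuity it is nonzero near $x_0$, so $\Gamma(u)=\Gamma_{1+s}(u)$ there.

By the Whitney–Glaeser theorem and the implicit function theorem, $\Gamma(u)$ lies near $x_0$ in a $C^{1,\varepsilon/2}$ graph $\Sigma$ with normal $e$ at $x_0$. The graph cuts a small cylinder $U$ around $x_0$ into two connected open sets $U^\pm$, with $e$ pointing into $U^+$. Neither set meets $\partial\Lambda(u)$, so each is contained in $\Lambda(u)$ or disjoint from it. For small $r$, we have $x_0+rB'_{1/4}(\pm e/2)\subset U^\pm$.

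If $U^+\subset\Lambda(u)$, then $p_{x_0}=0$ on $B'_{1/4}(e/2)$ by (6.9), which is false.

If $U^-\cap\Lambda(u)=\emptyset$, then $v_r>0$ on $B'_{1/4}(-e/2)$ for small $r$. The rescaled inequality (1.2) is then an equality for all $\psi\in C_c^\infty(B_{1/4}(-e/2))$. Letting $r\to0$ gives $W_{1+s}(p_{x_0},\psi)=0$ for all such $\psi$, contradicting (2.6).

Hence $U^-\subset\Lambda(u)$ and $U^+\cap\Lambda(u)=\emptyset$. It follows that $\Gamma_{1+s}(u)\cap U=\Sigma\cap U$, which proves (1).

**Step 2: frequency $2m$.** Let $x_0\in\Gamma_{2m}(u)$. By Proposition 6.3 and the uniqueness in (1.1), $p_{x_0}(\cdot,0)\not\equiv0$. So $x_0\in\Gamma^j_{2m}(u)$ for some $j\le n-1$.

The polynomial $\xi\cdot\nabla_xp_{x_0}(\cdot,0)$ is homogeneous of degree $2m-1$. It vanishes exactly when all its derivatives of that order vanish, that is, when $\xi\cdot b^\sigma_{x_0}=0$ for every $\sigma$. We can therefore choose $n-j$ multi-indices $\sigma$ for which the vectors $b_{x_0}^\sigma$ are linearly independent.

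The corresponding Whitney functions $G^\sigma\in C^{1,\omega}$ vanish on $\Gamma_{2m}(u)$ near $x_0$ and have independent gradients at $x_0$. Near $x_0$, their common zero set is a $j$-dimensional $C^{1,\omega}$ manifold containing $\Gamma_{2m}(u)$. For $n\ge2$, the exponent in $\omega$ is $\frac{1-\beta}{2\beta}=\frac2{n-1}$. For $n=1$, the manifold is a point.

Countably many such neighbourhoods cover each stratum. For smooth $\varphi$, take the union over $m$. This proves (2). ∎

## Appendix A. Completeness of the spaces $\mathcal P_j$

For $p\in\mathcal P_j$, Green's formula and (2.2) give $Q_j(p,\cdot)=0$; for $j=0$ this is trivial. Since the numbers $\mu(j)$ are distinct, the spaces $\mathcal P_j$ are mutually orthogonal in $L^2(\mathbb S,a)$ and in $H^1(\mathbb S,a)$.

The map $R\mapsto L_a\big((1-|X|^2)R\big)$ sends the space of even polynomials of degree at most $j$ into itself. It is injective, because an even $L_a$-harmonic polynomial vanishing on $\mathbb S$ has zero weighted Dirichlet energy. Hence it is onto.

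Given an even polynomial $P$, we can thus choose $R$ so that $P-(1-|X|^2)R$ is $L_a$-harmonic. Its homogeneous parts lie in the spaces $\mathcal P_j$, and their sum equals $P$ on $\mathbb S$. Even polynomials are dense in $H^1(\mathbb S,a)$, so the expansion of §2.2 and formula (2.4) follow.
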